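\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\EXT}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}

\begin{document}

\title{Serre Duality for Deligne-Mumford Stacks \\ by an Eigenvalue Argument}
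\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nironi's theorem that the dualizing complex of a smooth proper Deligne-Mumford stack over an algebraically closed field is the shifted canonical bundle. The class of the diagonal defines a global comparison map. We check it on points, and conclude from the fact that an endomorphism of a nonzero finite-dimensional vector space has an eigenvalue. The proof allows wild stabilizers. It does not use duality for schemes, base change for the dualizing functor, or compact generation. We also correct the accompanying existence theorem: for quasi-compact stacks with affine diagonal, the derived push-forward has a right adjoint on bounded below complexes exactly when it has finite cohomological dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview}

The first section constructs the functor $f^!$ by Deligne's method and determines when it is right adjoint to $Rf_\ast$. In \cite[Thm 1.16]{Nir} the adjunction is asserted on bounded below complexes with no hypothesis on cohomological dimension. That statement is false, already for $B(\mathbb Z/p)\to\Spec k$ in characteristic $p$. Theorem \ref{thm:existence} proves it in every case where it is true, and contains the unbounded version \cite[Thm 1.17]{Nir}.

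The second section contains the new argument. Let $\sigma\colon\XX\to\Spec k$ be a smooth proper Deligne-Mumford stack of pure dimension $n$ over an algebraically closed field. We prove the main result \cite[Thm 2.22]{Nir}, a canonical isomorphism
\[
\sigma^!k\cong\omega_\XX[n],
\]
with no assumption of tameness or projectivity (Theorem \ref{thm:main}). For tame $\XX$ it gives Serre duality $\Ext^{n-i}(F,\omega_\XX)\cong H^i(\XX,F)^\vee$ for all complexes $F$ of quasicoherent sheaves. For wild $\XX$ the displayed isomorphism still holds for the complex $\sigma^!k$ constructed in \cite{Nir}, but the Serre duality formula always fails.

There are three steps. A Koszul computation on the diagonal gives a morphism $\theta\colon\sigma^!k\to\omega_\XX[n]$. Restricting that computation to $\{x\}\times\XX$ shows that the cone of $\theta$ is orthogonal to points. Finally, suppose that a coherent sheaf has minimal support among those not orthogonal to the cone. A nonconstant rational function on this support would then act on a nonzero finite-dimensional vector space without an eigenvalue. In the wild case the last step is carried out on a finite cover by a scheme.

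The third section deduces duality for closed substacks, including the Cohen-Macaulay and Gorenstein cases, and describes the wild example $BG$. The flat base change theorem and the computations for curves in \cite{Nir} are not treated here.

\section{Foundations of the dualizing functor}

\subsection{History}

For schemes, Deligne constructed $f^!$ by representing the terms of a functorial resolution \cite[Appendix]{RD}. Verdier \cite{Ver} proved that $f^!$ commutes with flat base change, and computed it for smooth morphisms by combining this with the fundamental local isomorphism for the diagonal.

Nironi \cite{Nir} extended Deligne's construction to stacks. His computation of $\sigma^!k$ proves a base change theorem, passes to quotient charts over the moduli space, and applies Verdier's result there. The gluing data are then identified using compactifications, Lipman's uniqueness theorem and the compatibilities of \cite{RD}. The tame case is also studied by Levchenko \cite{Lev}.

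The shortest earlier route we know applies to tame stacks. Hall and Rydh prove compact generation and the existence of the adjoint \cite[Thms A and 4.14]{HR}. Base change follows from compact generation, by Neeman \cite{Nee1} or Hall and Priver \cite[Thm 3.1]{HP}, and one can then run Verdier's argument. See \cite[Cor 3.2]{HP} and \cite[\S3.3]{IO} for computations in this framework, and \cite{Nee2,Jia} for streamlined treatments of schemes, which also rest on compact generation and base change. The finite cohomological dimension of tame stacks is a further input to this route.

We keep two classical ingredients, Deligne's construction and the Koszul computation on the diagonal. Compact generation and base change are replaced by the elementary Lemma \ref{lem:vanishing}. Finite cohomological dimension comes out as a consequence, and moduli spaces play no role.

The lemma has antecedents. Rational functions act on duals of cohomology groups in the Weil-Serre proof of duality for curves \cite[Ch.\ II]{Ser}, and the use of an eigenvalue is the one in Schur's lemma. Similar vanishing statements follow from the representability of cohomological functors of finite type \cite{BVdB,HP} together with the fact that points form a spanning class. We do not know an earlier proof of duality based on the direct argument given here.

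\subsection{Existence and cohomological dimension}

\begin{ass}
In this section stacks are algebraic and quasi-compact, with affine diagonal over a separated base scheme. Thus every morphism from an affine scheme to one of them is affine. Sheaves are quasicoherent, and $D(\XX)=D(\QCoh(\XX))$.

The category $\QCoh(\XX)$ is a Grothendieck category \cite[Tag 0781]{SP}. In particular it has an injective cogenerator, every complex has a $K$-injective resolution with injective terms, and every colimit-preserving functor out of it has a right adjoint.
\end{ass}

Let $f\colon\XX\to\YY$ be a morphism, and choose a smooth surjection $u\colon U\to\XX$ with $U$ affine. The functor $u_\ast u^\ast$ is exact and preserves direct sums. The unit $F\to u_\ast u^\ast F$ is injective, since it splits after applying $u^\ast$. Hence its cokernel $QF$ is also an exact functor of $F$ that preserves sums. Setting $C^j=u_\ast u^\ast Q^j$, we get a functorial resolution
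\[
0\to F\to C^0F\to C^1F\to\cdots .
\]
For a complex $F$, let $CF$ be the direct sum total complex of $C^\bullet F$. The map $F\to CF$ is a quasi-isomorphism: this is standard when $F$ is bounded below, and every complex is a filtered union of bounded below ones. The terms of $CF$ have the form $u_\ast M$. Such sheaves are $f_\ast$-acyclic, because $u_\ast$ is exact and preserves injectives and $(fu)_\ast$ is exact. So $f_\ast CF$ computes $Rf_\ast F$ when $F$ is bounded below.

Each $f_\ast C^j=(fu)_\ast u^\ast Q^j$ is exact and preserves sums. It therefore has a right adjoint $r_j$, which preserves injectives. The differentials induce maps $r_{j+1}\to r_j$. For a complex $J$ on $\YY$, define $f^!J$ to be the total complex with terms
\[
(f^!J)^m=\prod_{j\geq0}r_jJ^{m+j}.
\]
With the usual signs, the adjunctions give an isomorphism of complexes
\begin{equation}\label{eq:adj}
\Hom^\bullet(F,f^!J)=\Hom^\bullet(f_\ast CF,J).
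\end{equation}
This is Deligne's construction, with the same resolution as in \cite{Nir}. We use the notation $f^!$ whether or not it induces an adjoint on derived categories.

\begin{thm}\label{thm:existence}
The following are equivalent.
\begin{enumerate}
\item There is an integer $d\geq0$ such that $R^if_\ast F=0$ for every sheaf $F$ and every $i>d$.
\item The functor $Rf_\ast\colon D^+(\XX)\to D^+(\YY)$ has a right adjoint.
\end{enumerate}
When they hold, $f^!$ applied to $K$-injective resolutions is right adjoint to $Rf_\ast$, both on the unbounded and on the bounded below derived categories.
\end{thm}

\begin{proof}
Assume (1). Let $A$ be an exact complex of $f_\ast$-acyclic sheaves, with cycles $Z^m$. For $i>0$ we have $R^if_\ast Z^m=R^{i+d}f_\ast Z^{m-d}=0$, so $f_\ast A$ is exact. Thus $f_\ast$ preserves quasi-isomorphisms between complexes of acyclic sheaves, and $f_\ast CF$ computes $Rf_\ast F$ for every complex $F$. By \eqref{eq:adj}, $f^!J$ is $K$-injective whenever $J$ is, and $H^0$ of \eqref{eq:adj} is the adjunction on unbounded derived categories.

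If $J$ has no cohomology in negative degrees, then
\[
\Hom_{D(\XX)}(F[i],f^!J)=\Hom_{D(\YY)}(Rf_\ast F[i],J)=0
\]
for every sheaf $F$ and $i>d$. Taking for $F$ the cycles of $f^!J$ in degree $-i$ gives $\mathcal H^{-i}(f^!J)=0$. So $f^!$ preserves $D^+$, and (2) follows.

Conversely, let $g$ be a right adjoint on $D^+$, and let $E$ be an injective cogenerator of $\QCoh(\YY)$. Choose $d\geq0$ with $gE\in D^{\geq-d}(\XX)$. For every sheaf $F$ and $i>d$,
\[
\Hom(R^if_\ast F,E)=\Hom_{D(\YY)}(Rf_\ast F[i],E)=\Hom_{D(\XX)}(F[i],gE)=0.
\]
Hence $R^if_\ast F=0$.
\end{proof}

\begin{rem}
Condition (1) fails for the separated morphism $B(\mathbb Z/p)\to\Spec k$ in characteristic $p$, so this is a counterexample to \cite[Thm 1.16]{Nir}. The proof there places the double complex $r_jJ^m$ in the first quadrant, whereas $r_jJ^m$ has total degree $m-j$. The failure of the \emph{unbounded} adjunction in this example is well known; see \cite[Rem 1.19]{Nir} and \cite{Nee1}.

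Both hypotheses of \cite[Thm 1.17]{Nir} imply (1). This is clear if $f_\ast$ is exact. If $\XX$ has a quasi-compact separated good moduli scheme, then \v Cech cohomology on that scheme bounds the cohomological dimension of every stack affine over $\XX$. This applies to $\XX\times_\YY V$ for an affine atlas $V$ of $\YY$.
\end{rem}

\section{Duality for smooth proper Deligne-Mumford stacks}

\begin{ass}
For the rest of the paper $k$ is an algebraically closed field, and stacks are Deligne-Mumford, separated and of finite type over $k$. Their diagonals are therefore finite and unramified. A stack is \emph{tame} if the orders of its stabilizers are invertible in $k$. Finite morphisms are representable by definition. We fix a smooth proper stack $\sigma\colon\XX\to\Spec k$ of pure dimension $n$, and write $\omega=\omega_\XX=\Omega^n_\XX$.

We use three standard facts.
\begin{enumerate}
\item[(a)] The cohomology groups of a coherent sheaf on a proper stack are finite-dimensional \cite[Thm 1.2]{Ols}. By the local-to-global spectral sequence, so are the $\Ext$ groups between coherent sheaves.
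\item[(b)] A quasicoherent sheaf is the filtered union of its coherent subsheaves \cite[Prop 15.4]{LMB}.
\item[(c)] The category $D^+(\XX)$ is equivalent to the bounded below derived category of $\OO_\XX$-modules with quasicoherent cohomology \cite[Thm C.1]{HNR}. We may thus use the usual derived functors on the \'etale site.
\end{enumerate}
\end{ass}

\subsection{A vanishing criterion}

\begin{lem}\label{lem:vanishing}
Let $\ZZ$ be a tame stack. Let $T^i$, $i\in\mathbb Z$, be contravariant $k$-linear functors from coherent sheaves on $\ZZ$ to finite-dimensional vector spaces, taking short exact sequences to long exact sequences. If $T^\bullet(z_\ast k)=0$ for every $z\colon\Spec k\to\ZZ$, then $T^\bullet=0$.
\end{lem}

\begin{proof}
Suppose not, and choose $F$ with $T^\bullet(F)\neq0$ whose support $\WW$ is minimal. Give $\WW$ its reduced structure. Filtering $F$ by powers of the ideal of $\WW$, we may assume that $F$ is an $\OO_\WW$-module. Choose an \'etale surjection $W\to\WW$ with $W$ affine. Being quasi-finite, it is finite over a dense open substack $j\colon\VV\hookrightarrow\WW$.

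Suppose first that there is a function $t\in\Gamma(\VV,\OO)\setminus k$. Consider the coherent sheaf
\[
F'=\ker\bigl(F\oplus F\to j_\ast j^\ast F,\quad(s_1,s_2)\mapsto s_1-ts_2\bigr)
\]
and its two projections $a,b\colon F'\to F$. Over $\VV$ the map $b$ is an isomorphism, and $a-\lambda b=(t-\lambda)b$ for every $\lambda\in k$. Since $\VV$ is reduced, $t-\lambda$ is invertible on a nonempty open substack. The kernels and cokernels of $b$ and of $a-\lambda b$ therefore have support smaller than $\WW$, and $T^\bullet$ vanishes on them. It follows that $T^i(b)$ and all the maps $T^i(a)-\lambda T^i(b)$ are isomorphisms $T^i(F)\to T^i(F')$. So the endomorphism $T^i(b)^{-1}T^i(a)$ of $T^i(F)$ has no eigenvalue. This forces $T^i(F)=0$ for all $i$, a contradiction.

Suppose instead that $\Gamma(\VV,\OO)=k$, so that $\VV$ is connected. For any function on $W$, its characteristic polynomial for the finite \'etale cover $W\times_\WW\VV\to\VV$ has coefficients in $k$. The function is a root of this polynomial on a dense open subset of the reduced scheme $W$, hence everywhere. Thus $W$ is a finite set of reduced points, and $\WW=\VV=BG$, where $G$ is the stabilizer of a point $z$. The sheaf $z_\ast k$ is the regular representation of $G$. By Maschke's theorem $F$ is a direct summand of a finite sum of copies of it, so again $T^\bullet(F)=0$.
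\end{proof}

\subsection{The class of the diagonal}

Let $p_1,p_2\colon\XX\times\XX\to\XX$ be the projections, let $\Delta$ be the diagonal, and put $\cA=\Delta_\ast\OO_\XX$. The next lemma is the fundamental local isomorphism \cite[III.7.2]{RD}, applied to each branch of $\Delta$.

\begin{lem}\label{lem:koszul}
The sheaf $\cA$ is a perfect complex, and there is a canonical isomorphism
\[
R\HOM(\cA,p_2^\ast\omega[n])\cong\cA .
\]
\end{lem}

\begin{proof}
\'Etale locally on its target, a finite unramified morphism is a finite disjoint union of closed immersions \cite[Tag 04HJ]{SP}. So on suitable charts $W\to\XX\times\XX$ we have $\cA=\bigoplus_\alpha\OO_{Y_\alpha}$. Each $Y_\alpha\subset W$ is smooth of codimension $n$, with conormal bundle $\Omega^1_\XX|_{Y_\alpha}$.

Local equations $y_1,\dots,y_n$ of $Y_\alpha$ give a Koszul resolution of $\OO_{Y_\alpha}$, on generators $e_1,\dots,e_n$. It shows that $\EXT^i(\OO_{Y_\alpha},p_2^\ast\omega)$ vanishes for $i\neq n$. For $i=n$ this sheaf is free of rank one over $\OO_{Y_\alpha}$, with generator
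\[
e_1\wedge\dots\wedge e_n\longmapsto\bar y_1\wedge\dots\wedge\bar y_n\in\omega|_{Y_\alpha},
\]
where $\bar y_i$ is the class of $y_i$ in the conormal bundle. A change of equations multiplies the two wedge products by the same determinant, so the generator does not depend on the equations. The sum of the generators over $\alpha$ is unchanged when the $Y_\alpha$ are split into components, and is compatible with \'etale pullback. It is therefore a global basis of the $\cA$-module $\EXT^n(\cA,p_2^\ast\omega)$.
\end{proof}

Let $\delta\colon\cA\to p_2^\ast\omega[n]$ be the morphism corresponding to the section $1$ of $\cA$. For a bounded complex $F$ on $\XX$ and a perfect complex $M$ on $\XX\times\XX$, put
\[
\Phi_F(M)=Rp_{2\ast}(p_1^\ast F\otimes^LM).
\]
The projection formula for the affine morphism $\Delta$ gives $\Phi_F(\cA)=F$. Since cohomology commutes with flat extension of scalars, $\Phi_F(p_2^\ast\omega[n])=R\Gamma(\XX,F)\otimes_k\omega[n]$. We obtain a morphism
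\[
\Phi_F(\delta)\colon F\longrightarrow R\Gamma(\XX,F)\otimes_k\omega[n].
\]
A linear form $\ell$ on $H^0(\XX,F)$ is the same as a morphism $R\Gamma(\XX,F)\to k$ in $D(k)$. Hence we have a linear map, natural in $F$,
\begin{equation}\label{eq:phi}
\varphi_F\colon H^0(\XX,F)^\vee\to\Hom_{D(\XX)}(F,\omega[n]),\qquad\ell\mapsto(\ell\otimes1)\circ\Phi_F(\delta).
\end{equation}

\begin{lem}\label{lem:points}
Let $x\colon\Spec k\to\XX$ be a point and $F=x_\ast k$. Then $R\Gamma(\XX,F)$ and $R\Hom(F,\omega[n])$ are concentrated in degree zero, and $\varphi_F$ is bijective.
\end{lem}

\begin{proof}
Let $\iota=(x,\mathrm{id})\colon\XX\to\XX\times\XX$. The morphism $x$ is the base change of $\Delta$ along $\iota$, and $\iota$ is the base change of $x$ along $p_1$. So both are finite, $\iota^\ast\cA=x_\ast k$ as algebras, and $p_1^\ast F=\iota_\ast\OO_\XX$. Also $R\Gamma(\XX,F)=k$, spanned by the unit section.

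Since $p_2\iota=\mathrm{id}$, the projection formula for $\iota$ gives an isomorphism of functors $\Phi_F\cong L\iota^\ast$. In particular $L\iota^\ast\cA\cong F$ is a sheaf, and $\Phi_F(\delta)$ is identified with $L\iota^\ast\delta$. Pullback commutes with duals of perfect complexes, so Lemma \ref{lem:koszul} gives
\[
R\HOM(L\iota^\ast\cA,\omega[n])\cong L\iota^\ast\cA=x_\ast k,
\]
with $L\iota^\ast\delta$ corresponding to the unit section. Applying $R\Gamma$, we find that $R\Hom(F,\omega[n])$ is one-dimensional, lies in degree zero, and is spanned by $\Phi_F(\delta)$. Thus $\varphi_F$ is a nonzero map between one-dimensional spaces.
\end{proof}

\subsection{Duality for smooth stacks}

Put $\DD=\sigma^!k$, the complex of injective sheaves with $r_jk$ in degree $-j$. Let $\II$ be an injective resolution of $\omega[n]$ in $\QCoh(\XX)$, placed in degrees $\geq-n$. Write $[\,\cdot\,,\,\cdot\,]$ for homotopy classes of chain maps. For a bounded complex $F$ we have
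\[
[F,\DD]=H^0(\XX,F)^\vee,\qquad[F,\II]=\Hom_{D(\XX)}(F,\omega[n]),
\]
the first by \eqref{eq:adj}. So \eqref{eq:phi} is a natural map $[F,\DD]\to[F,\II]$.

\begin{lem}\label{lem:yoneda}
There is a unique $\theta\in[\DD,\II]$ such that $\varphi_F$ is composition with $\theta$ for every bounded complex $F$.
\end{lem}

\begin{proof}
This is Yoneda's argument. Let $\epsilon_m\colon\DD^{\geq-m}\to\DD$ be the inclusion of the terms of degree $\geq-m$. For degree reasons, restriction $[\DD,\II]\to[\DD^{\geq-m},\II]$ is bijective when $m>n$. The classes $\varphi(\epsilon_m)$ are compatible by naturality, so they come from a unique $\theta$. Every chain map from a bounded complex to $\DD$ factors through some $\epsilon_m$, and naturality gives the claim.
\end{proof}

The next lemma has content only for wild stacks.

\begin{lem}\label{lem:cover}
There is a finite morphism $\pi\colon\ZZ\to\XX$ with $\ZZ$ tame such that, for every coherent sheaf $F$, evaluation at $1$ is a surjection $\HOM(\pi_\ast\OO_\ZZ,F)\to F$. In particular $F$ is a quotient of $\pi_\ast G$ for some coherent sheaf $G$ on $\ZZ$.
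\end{lem}

\begin{proof}
If $\XX$ is tame, take $\pi=\mathrm{id}$. Otherwise $k$ has characteristic $p>0$. Every noetherian Deligne-Mumford stack admits a finite surjection from a scheme \cite[Thm 16.6]{LMB}; let $\pi$ be one. It suffices to split $\OO_\XX\to\pi_\ast\OO_\ZZ$ locally, which we do by Hochster's argument \cite{Hoc}.

Let $(A,\mathfrak m)$ be the local ring of an \'etale chart at a closed point, and let $A\subset B$ be the finite extension induced by $\pi$. Clearing denominators in a generic splitting gives an $A$-linear map $\psi\colon B\to A$ with $c=\psi(1)\neq0$. Choose a power $q$ of $p$ with $c\notin\mathfrak m^q$. By smoothness, $A$ is finite free over its subring $A^q$ of $q$-th powers, and $c$ is part of a basis by Nakayama's lemma. So there is an $A^q$-linear map $\rho\colon A\to A^q$ with $\rho(c)=1$. Then $b\mapsto\rho(\psi(b^q))^{1/q}$ is an $A$-linear retraction $B\to A$.

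The last assertion holds because $\HOM(\pi_\ast\OO_\ZZ,F)$ is a coherent $\pi_\ast\OO_\ZZ$-module.
\end{proof}

\begin{thm}[Smooth Serre duality]\label{thm:main}
Let $\sigma\colon\XX\to\Spec k$ be a smooth proper Deligne-Mumford stack of pure dimension $n$.
\begin{enumerate}
\item The canonical morphism $\theta\colon\sigma^!k\to\omega_\XX[n]$ is an isomorphism in $D(\XX)$.
\item If $\XX$ is tame, then $\sigma^!$ is right adjoint to $R\sigma_\ast$ on $D$ and on $D^+$, and there are natural isomorphisms
\[
H^i(\XX,F)^\vee\cong\Ext^{n-i}(F,\omega_\XX)\qquad(F\in D(\XX),\ i\in\mathbb Z).
\]
\item If $\XX$ is not tame, then $R\sigma_\ast$ has no right adjoint on $D^+$, and the formula in (2) fails for some coherent sheaf.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\NN$ be the cone of a chain map representing $\theta$, and put $T^i(F)=H^i\Hom^\bullet(F,\NN)$ for coherent $F$. The terms of $\NN$ are injective, so $T^\bullet$ takes short exact sequences to long exact sequences. The cone gives an exact sequence
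\begin{equation}\label{eq:les}
\cdots\to H^{-i}(\XX,F)^\vee\to\Ext^{n+i}(F,\omega)\to T^i(F)\to H^{-i-1}(\XX,F)^\vee\to\cdots,
\end{equation}
in which the map $H^0(\XX,F)^\vee\to\Ext^n(F,\omega)$ is $\varphi_F$. By (a) each $T^i(F)$ is finite-dimensional, and by Lemma \ref{lem:points} we have $T^\bullet(x_\ast k)=0$ for all points $x$. Take $\pi$ as in Lemma \ref{lem:cover}. Lemma \ref{lem:vanishing}, applied to $T^\bullet\circ\pi_\ast$, gives $T^\bullet(\pi_\ast G)=0$ for every coherent sheaf $G$ on $\ZZ$.

Now let $F$ be a coherent subsheaf of $\ker(\NN^i\to\NN^{i+1})$, and choose a surjection $\pi_\ast G\to F$. The composite $\pi_\ast G\to\NN^i$ is a cocycle of the exact complex $\Hom^\bullet(\pi_\ast G,\NN)$, so it lifts to $\NN^{i-1}$. Hence $F$ lies in the image of $\NN^{i-1}$. By (b) the complex $\NN$ is exact, and $\theta$ is a quasi-isomorphism.

(2) Here $\pi=\mathrm{id}$, so $T^\bullet=0$. By \eqref{eq:les}, $H^i(\XX,F)=0$ for coherent $F$ and $i>n$. Cohomology is computed by $\sigma_\ast C^\bullet$, which commutes with filtered colimits, so by (b) the same vanishing holds for all quasicoherent $F$. Theorem \ref{thm:existence} gives the adjunction. Together with (1) it yields
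\[
H^i(\XX,F)^\vee=\Hom_{D(\XX)}(F[i],\sigma^!k)\cong\Ext^{n-i}(F,\omega).
\]

(3) Some stabilizer contains $\mathbb Z/p$, where $p=\operatorname{char}k$. This gives a finite morphism $B(\mathbb Z/p)\to\XX$. The push-forward $F$ of the structure sheaf satisfies $H^i(\XX,F)=H^i(\mathbb Z/p,k)\neq0$ for all $i\geq0$. By Theorem \ref{thm:existence} there is no adjoint, and the formula in (2) fails for $i>n$.
\end{proof}

\section{Applications and examples}

\subsection{Duality for closed substacks}

The same argument computes the dualizing complex of a closed substack, as in \cite[Cor 2.30]{Nir}.

\begin{cor}
Let $\YY\subset\XX$ be a closed substack with structure morphism $\tau$, and form $\tau^!$ using the atlas $U\times_\XX\YY$. Then
\[
\tau^!k\cong R\HOM_\XX(\OO_\YY,\omega_\XX)[n].
\]
If $\YY$ is Cohen-Macaulay of pure codimension $r$, this complex is $\EXT^r_\XX(\OO_\YY,\omega_\XX)[n-r]$. If moreover $\YY$ is Gorenstein, then $\EXT^r_\XX(\OO_\YY,\omega_\XX)$ is invertible on $\YY$.
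\end{cor}

\begin{proof}
The functors $C^j$ commute with push-forward from $\YY$. Passing to right adjoints gives $\tau^!k=\HOM(\OO_\YY,\DD)$. If $F$ is an $\OO_\YY$-module, so is its cover $\HOM(\pi_\ast\OO_\ZZ,F)$. For such $F$, the lift found in the proof of Theorem \ref{thm:main}(1) therefore lands in the subsheaf $\HOM(\OO_\YY,\NN^{i-1})$. So $\HOM(\OO_\YY,\NN)$ is exact, and $\tau^!k$ is quasi-isomorphic to $\HOM(\OO_\YY,\II)$.

The latter complex computes $R\HOM$. Indeed, an injective quasicoherent sheaf is a summand of $u_\ast J$ for some injective $J$ on $U$, and $\EXT^i(\OO_\YY,u_\ast J)=u_\ast\EXT^i(u^\ast\OO_\YY,J)=0$ for $i>0$.

The remaining assertions are \'etale local. For a Cohen-Macaulay quotient $B$ of codimension $r$ of a regular local ring $A$, the module $\Ext^i_A(B,A)$ vanishes for $i\neq r$, and $\Ext^r_A(B,A)\cong B$ when $B$ is Gorenstein \cite[Thms 3.3.7 and 3.3.10]{BH}.
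\end{proof}

\subsection{Classifying stacks}

\begin{ex}
Let $\XX=BG$ for a finite group $G$, with atlas $U=\Spec k$. Then $\DD$ is a complex of free $kG$-modules in degrees $\leq0$, and Theorem \ref{thm:main}(1) says that it resolves the trivial module. The cone $\NN$ splices this free resolution to an injective resolution. It is a complete resolution, so $T^i(k)$ is the Tate cohomology group $\widehat H^i(G,k)$. For $G=\mathbb Z/p$ in characteristic $p$ these groups are all nonzero, although $\NN$ is exact. This is how $\sigma^!k\cong\omega_\XX[n]$ can hold for a wild stack while the Serre duality formula fails.
\end{ex}

\end{document}
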